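\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\def\question{\medskip\noindent\textbf{Question.} }
\def\remark{\medskip\noindent\textbf{Remark.} }
\def\proof{\smallskip\noindent {\it Proof. \ }}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\g{\mathfrak g}
\def\fl{\mathfrak l}
\def\E{\mathsf E}
\def\CC{\mathcal C}
\def\QQ{\mathcal Q}
\def\PP{\mathcal E}
\def\gr{\mathsf{Gr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\title{\textbf{Intersection cohomology, regular centralizers and a double commutant theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ext algebra of the intersection complex of a compact complex algebraic variety $X$ acts on $IH^\bullet(X)$. We show, with no assumption on the singularities, that the operators commuting with this action are exactly the multiplications by ordinary cohomology classes. For Schubert varieties we prove a stronger statement, with coefficients in any field.

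On the loop Grassmannian this gives a double commutant theorem. In any finite dimensional representation of a complex semisimple group, the centralizer of a regular element of the Lie algebra spans its own bicommutant.

In the last section we find the centres of the algebras of Kirillov and Kostant after an arbitrary base change, and the centres of the endomorphism rings of projective modules in integral blocks of category $\mathcal O$.
\end{abstract}

\section{Main results.}

This note describes how the cohomology of a singular variety sits inside its intersection cohomology, and draws the consequences for semisimple Lie algebras. Our starting point is \cite{G3}. There Ginzburg showed that $H^\bullet(X)\to IH^\bullet(X)$ is injective for a class of varieties containing the Schubert varieties. He deduced Peterson's conjecture, which identifies the cohomology ring of a spherical Schubert variety in the loop Grassmannian with the algebra generated, in an irreducible representation, by the centralizer of a principal nilpotent. The kernel of $H^\bullet(X)\to IH^\bullet(X)$ was later determined for all compact $X$ by Weber \cite{W}; see also \cite{BE}. We determine the image.

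Let $X$ be a compact complex algebraic variety. Let $X_1,\dots,X_s$ be closed irreducible subvarieties with union $X$; repetitions and inclusions among them are allowed. Put
$$K=IC(X_1)\oplus\dots\oplus IC(X_s),$$
where $IC(X_j)$ has complex coefficients and is normalized to be the constant sheaf in degree $0$ on the smooth locus. The main case is $s=1$, where $H^\bullet(K)=IH^\bullet(X)$. Write $1\in H^0(K)$ for the sum of the unit classes. Multiplication gives a map
\begin{equation}
\varkappa: H^\bullet(X)\longrightarrow H^\bullet(K),\qquad c\mapsto c\cdot 1 .
\end{equation}

For complexes $F,N$ on $X$ put $\Hom^\bullet(F,N)=\bigoplus_n\Hom(F,N[n])$. The graded algebra $\E(K)=\Hom^\bullet(K,K)$ acts on $H^\bullet(K)$. Its {\it commutant} is the span of the homogeneous linear operators $z$ on $H^\bullet(K)$ such that $zf=(-1)^{\deg z\,\deg f}fz$ for all homogeneous $f\in\E(K)$.

\begin{theorem}\label{general}
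(i) A class in $H^\bullet(K)$ lies in the image of $\varkappa$ if and only if it is killed by every element of $\E(K)$ that kills $1$.

(ii) The commutant of $\E(K)$ consists exactly of the multiplications by classes in $H^\bullet(X)$. As a graded algebra it is isomorphic to $\bigoplus_n H^n(X)/W_{n-1}H^n(X)$, where $W$ is the weight filtration.
\end{theorem}

For Schubert varieties more is true. Fix a field $k$ and a partial flag variety of a Kac--Moody group, for a parabolic subgroup of finite type. For a Schubert cell $C_w$ let $\PP_w$ be the parity sheaf of \cite{JMW}, normalized so that $\PP_w|_{C_w}=k$. In characteristic zero $\PP_w=IC(\overline{C_w})$.

\begin{theorem}\label{schubert}
Let $K$ be a finite direct sum of sheaves $\PP_w$, and let $X$ be its support.

(i) The ring $H^\bullet(X,k)$ acts faithfully on $H^\bullet(K)$, and its image is the commutant of $\E(K)$.

(ii) Suppose that $\PP_y$ occurs in $K$ for every cell $C_y\subset X$. Then the $\E(K)$-module $H^\bullet(K)$ has projective dimension at most $\dim X$, and
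$$\Ext^p_{\E(K)}(H^\bullet(K),H^\bullet(K))=0\qquad\mbox{for } p>0 .$$
\end{theorem}

Now let $G$ be a simply connected complex semisimple group with Lie algebra $\g$. An element $x$ of $\g$, or of $G$, is {\it regular} if its centralizer $G^x$ has dimension equal to the rank. For a finite dimensional $G$-module $V$, let $n(V)$ be the number of its weights, counted without multiplicity. On the loop Grassmannian, Theorem \ref{schubert} becomes

\begin{theorem}\label{regular}
Let $x$ be a regular element of $\g$ or of $G$. Let $V$ be any finite dimensional $G$-module, and put $C=\End_{G^x}(V)$.

(i) An operator on $V$ commutes with $C$ if and only if it is a linear combination of elements of $G^x$. These operators form the centre of $C$, and this centre has dimension $n(V)$.

(ii) If every dominant weight of $V$ is the highest weight of a summand of $V$, then $V$ has finite projective dimension over $C$, and $\Ext^p_C(V,V)=0$ for $p>0$.
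\end{theorem}

For semisimple $x$ this is obvious. For the vector representation of $SL_n$, part (i) is the classical fact that only polynomials in a cyclic matrix commute with it. The essential case is the principal nilpotent $x=e$, where $V$ is far from semisimple. Kostant's theorem \cite{Ko1} says that the dimension of the commutant does not jump at $e$. Peterson's conjecture says that the dimension of the algebra generated does not drop. Theorem \ref{regular} says that the dimension of the bicommutant does not jump either.

Next let $V$ be irreducible. Kirillov \cite{Ki} and Kostant \cite{Ko2}, respectively, introduced the algebras
$$\CC=(\C[\g]\otimes\End V)^G,\qquad \QQ=(U\g\otimes\End V)^G .$$
The first is an algebra over $I=\C[\g]^G=\C[P_1,\dots,P_r]$, with $P_i$ homogeneous. It contains the elements $D_i: x\mapsto dP_i(x)$, where $dP_i(x)\in\g^*\simeq\g$ acts on $V$. The second is an algebra over the centre $Z$ of $U\g$. It contains $\delta(Z)$, where $\delta: U\g\to U\g\otimes\End V$ is the homomorphism with $\delta(x)=x\otimes1+1\otimes x$ for $x\in\g$.

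\begin{theorem}\label{centres}
(i) For every commutative $I$-algebra $R$, the centre of $R\otimes_I\CC$ is generated over $R$ by $D_1,\dots,D_r$.

(ii) For every commutative $Z$-algebra $R$, the centre of $R\otimes_Z\QQ$ is generated over $R$ by $\delta(Z)$.

In both cases the centre is a free $R$-module of rank $n(V)$.
\end{theorem}

For $R=I$ this is the statement, put forward by Hausel \cite{H} (see also \cite[\S3]{E}), that the ``medium algebra'' is the centre of $\CC$. For $R=Z$ compare \cite{MS}. The new point is that no further central elements appear in any fibre, however singular the central character.

\begin{corollary}\label{catO}
Let $P$ be a projective object of an integral block of category $\mathcal O$. Then $Z$ surjects onto the centre of $\End_\g(P)$.
\end{corollary}

The action of $Z$ on these endomorphism rings was studied by Stroppel \cite{St}, who determined when they are commutative for indecomposable $P$.

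\section{Proof of Theorem \ref{general}.}

We exhibit the image of $\varkappa$ as the kernel of a sheaf morphism $K\to N$, and show that morphisms from $N$ back to $K$ detect all of $H^\bullet(N)$. This is the usual mechanism behind double centralizer properties, cf.\ \cite{KSX}. Here the two ingredients come from Deligne's descent and from the decomposition theorem.

Choose resolutions $\pi_j:Y_j\to X_j$, and let $\pi: Y=\bigsqcup Y_j\to X$ be the resulting surjection. The decomposition theorem \cite{BBD} gives morphisms
$$IC(X_j)\xrightarrow{\ i_j\ }\pi_{j*}\C\xrightarrow{\ p_j\ }IC(X_j),\qquad p_ji_j=\mathrm{id}.$$
In degrees $0$ and $2\dim X_j$ both $IH^\bullet(X_j)$ and $H^\bullet(Y_j)$ are one-dimensional, so $i_j$ and $p_j$ are inverse to each other there. Rescale them so that $i_j(1)=1$, and put $i=\bigoplus i_j$, $p=\bigoplus p_j$. Sheaf morphisms of degree zero are $H^\bullet(X)$-linear. Hence
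\begin{equation}\label{ip}
i\circ\varkappa=\pi^*,\qquad\mbox{and}\qquad p[y]\neq0\quad\mbox{for the class $[y]$ of any point of $Y$}.
\end{equation}

We use the following standard fact, see \cite[\S8.6]{CG}. For smooth compact varieties over $X$, cup products, pull-backs and Gysin maps are induced by morphisms between the direct images on $X$ of the constant sheaves.

\begin{lemma}\label{cyclic}
$H^\bullet(K)=\E(K)\cdot1$.
\end{lemma}

\proof Given $m\in H^\bullet(K)$, compose $i$, the cup product with $i(m)$, and $p$. The result is an element of $\E(K)$ that sends $1$ to $p(i(m))=m$. $\square$

\begin{lemma}\label{detect}
Let $\rho:S\to X$ be a morphism from a smooth compact variety, and let $\gamma\in H^\bullet(S)$ be homogeneous and non-zero. Then $g(\gamma)\ne0$ for some $g\in\Hom^\bullet(\rho_*\C,K)$.
\end{lemma}

\proof After restricting to a component we may assume that $S$ is connected. By Poincar\'e duality there is a class $\gamma'$ such that $\gamma'\cup\gamma$ is the class of a point. The projection $S\times_XY\to S$ is proper and surjective. Take a closed point of its generic fibre and resolve the closure of that point. We obtain a connected smooth compact variety $S'$ with morphisms $u:S'\to S$ and $v:S'\to Y$ over $X$, where $u$ is surjective and generically finite. Put $g=p\,v_*u^*(\gamma'\cup-)$. Then $g(\gamma)=\deg(u)\,p[y]$ for a point $y\in Y$, and this is non-zero by (\ref{ip}). $\square$

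\medskip
Now choose a smooth compact variety $S$ surjecting onto $Y\times_XY$. Let $a,b:S\to Y$ and $\rho:S\to X$ be the induced maps. We need the following result of Deligne \cite[\S\S8.1--8.2]{D}.

\begin{proposition}\label{descent}
For every $n$ there is an exact sequence
$$0\to W_{n-1}H^n(X)\to H^n(X)\xrightarrow{\ \pi^*\ }H^n(Y)\xrightarrow{\ a^*-b^*\ }H^n(S).$$
\end{proposition}

Indeed, $Y$ and $S\sqcup Y$ are the first two terms of a proper hypercovering of $X$ by smooth varieties. Its spectral sequence degenerates at $E_2$ and induces the weight filtration, so that $H^n(X)/W_{n-1}=E_2^{0,n}=\ker(a^*-b^*)$.

Consider the morphism $d=(a^*-b^*)\circ i: K\to\rho_*\C$. Since $i$ is injective on cohomology, (\ref{ip}) and Proposition \ref{descent} give
\begin{equation}\label{kerd}
\ker\bigl(d:H^\bullet(K)\to H^\bullet(S)\bigr)=\operatorname{im}\varkappa .
\end{equation}

We prove (i). The annihilator of $1$ is graded, so it suffices to consider homogeneous elements. If $f(1)=0$, then $f(c\cdot1)=\pm\, c\cdot f(1)=0$ for $c\in H^\bullet(X)$. Conversely, let $m$ be killed by the annihilator of $1$. For every $g\in\Hom^\bullet(\rho_*\C,K)$ the element $gd\in\E(K)$ kills $1$, and therefore $g(d(m))=0$. Lemma \ref{detect} gives $d(m)=0$, so $m\in\operatorname{im}\varkappa$ by (\ref{kerd}).

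We prove (ii). Multiplications by cohomology classes lie in the commutant. Let $z$ be a homogeneous element of the commutant. If $f(1)=0$, then $f(z(1))=\pm z(f(1))=0$. By (i) we get $z(1)=c\cdot1$ for a class $c$ of the same degree as $z$. The operator $z-c$ lies in the commutant and kills $1$, so it vanishes by Lemma \ref{cyclic}. By the same lemma, a class $c$ acts by zero if and only if $\varkappa(c)=0$, that is, if and only if $\pi^*c=0$. Proposition \ref{descent} identifies this kernel. $\square$

\section{Schubert varieties.}

In this section we prove Theorem \ref{schubert}. Neither weights nor the decomposition theorem are available over $k$, and we use parity instead.

All complexes are bounded and constructible along the cells. Following \cite{JMW}, call a complex {\it $*$-even} if its $*$-restrictions to the cells have cohomology only in even degrees. Define {\it $!$-even} in the same way, and call a complex {\it even} if it has both properties. The sheaf $\PP_w$ is even, it is supported on $\overline{C_w}$, and its Verdier dual is $\D\PP_w\simeq\PP_w[2\dim C_w]$, see \cite[\S\S2.2, 4.1]{JMW}. Since the cells are affine spaces, induction on their number gives
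\begin{equation}\label{parity}
\Hom^{odd}(F,N)=0,\qquad H^{odd}_c(F)=0\qquad(\mbox{$F$ $*$-even, $N$ $!$-even}).
\end{equation}

The next lemma is a sheaf-theoretic form of the resolutions of modules with a Verma flag used in the theory of moment graphs, cf.\ \cite{F}.

\begin{lemma}\label{step}
Every non-zero $*$-even complex $F$ on $X$ fits into a distinguished triangle $F\to N\to F'$, where $N$ is a finite sum of even shifts of sheaves $\PP_y$ with $C_y\subset X$, and $F'$ is $*$-even with support of smaller dimension than that of $F$.
\end{lemma}

\proof Let $C_y$ be a cell on which $F$ does not vanish, and let $F_y$ be the cohomology of a stalk there. Put $N_y=F_y\otimes\PP_y$. The cell is contractible, so $F|_{C_y}\simeq N_y|_{C_y}$. Let $\iota$ be the inclusion of $\overline{C_y}\setminus C_y$. The obstruction to extending this isomorphism to a morphism $F\to N_y$ lies in $\Hom^1(\iota^*F,\iota^!N_y)$, which is zero by (\ref{parity}).

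Choose such extensions and take their sum $F\to N=\bigoplus_y N_y$. It is injective on the cohomology of every stalk, so its cone $F'$ is $*$-even. The support of $N$ equals that of $F$. On a cell $C_y$ which is open in this support only the summand $N_y$ is non-zero, so $F'$ vanishes there. $\square$

\medskip
Suppose that we have triangles $F^q\to N^q\to F^{q+1}$ for $q\ge0$, with $F^0=k_X$, all $F^q$ $*$-even and all $N^q$ even. Since $X$ is compact, (\ref{parity}) breaks the long exact sequences of these triangles into short ones. Splicing them, we obtain an exact sequence
\begin{equation}\label{res1}
0\to H^\bullet(X,k)\to H^\bullet(N^0)\to H^\bullet(N^1)\to\cdots
\end{equation}
and, for every even complex $N$ on $X$, an exact sequence
\begin{equation}\label{res2}
\cdots\to\Hom^\bullet(N^1,N)\to\Hom^\bullet(N^0,N)\to H^\bullet(N)\to0 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{schubert}.} (i) For each summand $\PP_w$ of $K$, extend the identity on $C_w$ to a morphism $k_X\to\PP_w$, as in the proof of Lemma \ref{step}. This morphism gives a section of $\mathcal H^0\PP_w$. The support of a section is closed, so this section has non-zero germs on all of $\overline{C_w}$. The sum of these morphisms is a class $1\in H^0(K)$, and the corresponding map $k_X\to K$ is injective on all stalks. Its cone is therefore $*$-even. So we may take $N^0=K$ and continue by Lemma \ref{step}.

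By (\ref{res1}), the map $\varkappa:c\mapsto c\cdot1$ is injective, and its image is the kernel of the map induced by $d:K\to N^1$. This gives faithfulness and the analogue of (\ref{kerd}). By (\ref{res2}),
\begin{equation}\label{generate}
H^\bullet(N)=\Hom^\bullet(K,N)\cdot1\qquad\mbox{for every even $N$}.
\end{equation}
For $N=K$ this is the analogue of Lemma \ref{cyclic}.

Let $0\neq\gamma\in H^\bullet(N^1)$. The complex $\D N^1$ is even, and its cohomology is dual to $H^\bullet(N^1)$. By (\ref{generate}) there is $f\in\Hom^\bullet(K,\D N^1)$ with $\langle\gamma,f(1)\rangle\ne0$. Then $\D f\in\Hom^\bullet(N^1,\D K)$ does not kill $\gamma$. Since $\D K$ is a sum of shifts of summands of $K$, some $g\in\Hom^\bullet(N^1,K)$ does not kill $\gamma$. This is the analogue of Lemma \ref{detect}.

Now let $z$ commute with $\E(K)$. For every $g\in\Hom^\bullet(N^1,K)$ we have $gd(z(1))=z(gd(1))=0$. Hence $d(z(1))=0$, and $z(1)=c\cdot1$ for some $c\in H^\bullet(X,k)$. By (\ref{generate}), $z=c$.

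(ii) This time construct all the triangles by Lemma \ref{step}, so that $N^q=0$ for $q>\dim X$. By assumption each $N^q$ is a sum of shifts of summands of $K$. Hence (\ref{res2}) with $N=K$ is a projective resolution of $H^\bullet(K)$ over $\E(K)$, of length at most $\dim X$. For the same reason the evaluation map
$$H^\bullet(N^q)\longrightarrow\Hom_{\E(K)}\bigl(\Hom^\bullet(N^q,K),\,H^\bullet(K)\bigr)$$
is an isomorphism. So the Ext groups in question are the cohomology groups of the complex $H^\bullet(N^0)\to H^\bullet(N^1)\to\cdots$. They vanish in positive degrees by (\ref{res1}). $\square$

\section{The loop Grassmannian.}

Let $\gr$ be the loop Grassmannian of the adjoint group Langlands dual to $G$. Its connected components $\gr^c$ are labelled by the cosets $c$ of the root lattice in the weight lattice of $\g$, and each is a partial flag variety of a Kac--Moody group. The Schubert cells of $\gr^c$ are labelled by the weights in $c$. To a dominant weight $\lambda\in c$ corresponds a spherical Schubert variety $X_\lambda\subset\gr^c$. Its cells are those labelled by the weights of the irreducible module $V_\lambda$.

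Let $e\in\g$ be a principal nilpotent, with centralizer $\g^e$. We use the following results of Ginzburg, see \cite[1.7.2, 1.7.6, 1.10.3]{G2}, \cite{G1} and \cite[\S3]{G3}.

\begin{proposition}\label{satake}
(i) There are an algebra isomorphism $H^\bullet(\gr^c,\C)\simeq U(\g^e)$ and, for all dominant $\lambda\in c$, compatible module isomorphisms $IH^\bullet(X_\lambda)\simeq V_\lambda$.

(ii) For dominant $\lambda,\mu\in c$, hyper-cohomology gives an isomorphism
$$\Hom^\bullet(IC(X_\lambda),IC(X_\mu))\simeq\Hom_{\g^e}(V_\lambda,V_\mu).$$
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{regular}.} Suppose first that $x=e$ and that all weights of $V=\bigoplus_jV_{\lambda_j}$ lie in one coset $c$. We have $G^e=Z(G)\times\exp\g^e$. The centre $Z(G)$ acts by scalars and $\g^e$ acts nilpotently. So the span $A$ of $G^e$ in $\End V$ is the image of the commutative algebra $U(\g^e)$.

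Put $K=\bigoplus_j IC(X_{\lambda_j})$ and $X=\bigcup_j X_{\lambda_j}$. The restriction map $H^\bullet(\gr^c)\to H^\bullet(X)$ is surjective, because $X$ is a closed union of cells. By Proposition \ref{satake}, $A$ is the image of $H^\bullet(X)$ in $\End H^\bullet(K)$, and $C=\E(K)$. Theorem \ref{schubert}(i) now says that $A$ is the commutant of $C$. It also shows that $\dim A=\dim H^\bullet(X)$, which is the number of cells in $X$, namely $n(V)$. Since $A\subset C$, the algebra $A$ is the centre of $C$.

For part (ii) we need a variant of Theorem \ref{schubert}(ii), because $K$ contains only spherical sheaves. Replace the cells by the spherical orbits, that is, by the open strata of the varieties $X_\mu$. Each orbit is an affine bundle over a partial flag variety, so it is simply connected and has no odd cohomology. Hence a $*$-even complex constructible along the orbits restricts on each orbit to a sum of shifted constant sheaves. The proof of Lemma \ref{step} therefore applies to this stratification, with the sheaves $IC(X_\mu)$ in place of the $\PP_y$. The assumption in (ii) says that every $IC(X_\mu)$ with $X_\mu\subset X$ occurs in $K$. The proof of Theorem \ref{schubert}(ii) then gives the assertion.

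Now let $x$ and $V$ be arbitrary. Let $L$ be the centralizer in $G$ of the semisimple part of $x$. It is connected and reductive; for $x\in G$ this is Steinberg's theorem. Let $\fl$ be the derived algebra of its Lie algebra. Let $e'$ be the nilpotent part of $x$, or the logarithm of its unipotent part. Then $e'$ is a principal nilpotent of $\fl$, and
$$G^x=Z(L)\times\exp\fl^{e'} .$$
Decompose $V=\bigoplus_\chi V^\chi$ according to the characters of $Z(L)$. The projections onto the summands lie in the span of $G^x$, and they also lie in $C$. Therefore the span of $G^x$, its commutant and its bicommutant are the products of the corresponding algebras for the $\fl^{e'}$-modules $V^\chi$.

Any two weights of $V^\chi$ differ by an element of the root lattice of $\fl$. So the case already treated applies to the $\fl$-module $V^\chi$. Moreover, distinct weights of $V^\chi$ stay distinct on restriction to $\fl$, whence $n(V)=\sum_\chi n(V^\chi)$. This proves (i).

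Under the assumption in (ii), every weight $\mu$ of $V$ is an extremal weight of some irreducible summand. If $\mu$ is dominant for $\fl$, the corresponding extremal vector is a highest weight vector for $\fl$. Thus each $V^\chi$ satisfies the same assumption for $\fl$, and (ii) follows. $\square$

\remark For the adjoint representation of $E_8$ the algebra $C$ has dimension $240+8^2=304$, and its centre has dimension $241$ at every regular element.

Theorem \ref{general}(i) also has a simple algebraic meaning. Let $v_\lambda\in V_\lambda$ be a lowest weight vector. A vector lies in $U(\g^e)v_\lambda$ if and only if it is killed by every $\g^e$-endomorphism of $V_\lambda$ that kills $v_\lambda$. $\lozenge$

\question Does $G^x$ span its own bicommutant in every finite dimensional $G$-module when $x$ is not regular? For $GL_n$ and tensor powers of the vector representation this is Vust's theorem, see \cite{KP} and \cite{BK}. We have not been able to settle the general case. Our argument needs the action of the centralizer to come from cup products, so it applies only to commutative centralizers. $\lozenge$

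\section{Centres of the algebras of Kirillov and Kostant.}

We recall what we need from \cite{Ko1}. Let $I_+\subset I$ be the ideal of invariants without constant term. The ring $\C[\g]$ is free over $I$, and $\C[\g]/I_+\C[\g]$ is the ring of regular functions on the orbit of $e$. Consequently $\CC$ is a graded free $I$-module of finite rank, and evaluation at $e$ is an algebra isomorphism
\begin{equation}\label{fibre}
\CC/I_+\CC\ \simeq\ C=\End_{G^e}(V).
\end{equation}
Moreover, $dP_1(e),\dots,dP_r(e)$ is a basis of $\g^e$.

\medskip
\noindent\textbf{Proof of Theorem \ref{centres}.} (i) The value at $x$ of any element of $\CC$ commutes with $\g^x$, and $dP_i(x)\in\g^x$. Hence the $D_i$ are central. Put $n=n(V)$. By Theorem \ref{regular} there are monomials $m_1,\dots,m_n$ in the $D_i$ whose values at $e$ form a basis of the centre of $C$. Using (\ref{fibre}), complete them by homogeneous elements $b_1,\dots,b_t$ to an $I$-basis of $\CC$. Consider the map
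$$\beta:\ \bigoplus_{j=1}^t I\,b_j\longrightarrow\CC^{\oplus t},\qquad b\mapsto\bigl([b,b_1],\dots,[b,b_t]\bigr).$$
It preserves degrees once the $j$-th summand on the right is shifted by $\deg b_j$.

The reduction of $\beta$ modulo $I_+$ is injective. Indeed, a linear combination of the $b_j(e)$ that commutes with all $b_j(e)$ is central in $C$. It is then also a combination of the $m_i(e)$, so it is zero. By the graded Nakayama lemma,
\begin{equation}\label{basis}
\beta(b_1),\dots,\beta(b_t)\ \mbox{ are part of a homogeneous $I$-basis of }\CC^{\oplus t}.
\end{equation}
Thus $\beta$ is split injective, and it stays injective after tensoring with any $R$. If an element $\sum r_im_i+\sum r'_jb_j$ of $R\otimes_I\CC$ is central, then $\beta$ kills $\sum r'_jb_j$, so all $r'_j$ vanish. Hence the centre is $\bigoplus_i R\,m_i$.

(ii) The Poincar\'e--Birkhoff--Witt filtration gives $\operatorname{gr}\QQ=\CC$ and $\operatorname{gr}Z=I$. The algebra $\QQ$ is the commutant of $\delta(U\g)$ in $U\g\otimes\End V$, so $\delta(Z)$ is central in $\QQ$. Choose $z_i\in Z$ with symbol $P_i$. By the formula for the coproduct, $\delta(z_i)-z_i\otimes1$ lies in filtration degree $\deg P_i-1$, and its symbol in that degree is $D_i$.

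Lift the $m_i$ to the same monomials $\tilde m_i$ in these elements, and lift the $b_j$ to elements $\tilde b_j\in\QQ$ of the same degrees. The lifts form a $Z$-basis of $\QQ$. Define $\tilde\beta$ by commutators with the $\tilde b_j$, as above. Then $\tilde\beta(\tilde b_j)$ has symbol $\beta(b_j)$. By (\ref{basis}) the elements $\tilde\beta(\tilde b_j)$ are part of a $Z$-basis of $\QQ^{\oplus t}$. So $\tilde\beta$ is split injective, and as before the centre of $R\otimes_Z\QQ$ is $\bigoplus_i R\,\tilde m_i$. $\square$

\remark Let $M$ be a Verma module with central character $\chi$, and take $R=Z/\ker\chi$. By Duflo's theorem on the annihilator of $M$, the algebra $R\otimes_Z\QQ$ acts faithfully on $M\otimes V$. Hence $Z$ acts on $M\otimes V$ through an algebra of dimension exactly $n(V)$, whatever $\chi$ is. The eigenvalues of this action are the subject of \cite{Ko2}. $\lozenge$

\medskip
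\noindent\textbf{Proof of Corollary \ref{catO}.} We use Soergel's description of the block, see \cite{S} and, for singular blocks, also \cite[\S3]{BGS}. It provides a partial flag variety $\mathcal P$, a surjection $Z\to H^\bullet(\mathcal P)$, and a $Z$-linear functor $\mathbb V$ from the block to $H^\bullet(\mathcal P)$-modules. This functor is fully faithful on projectives, and it sends the indecomposable projectives to the intersection cohomology groups of the Schubert varieties in $\mathcal P$.

Thus $\mathbb VP=H^\bullet(K)$ with $K$ as in Theorem \ref{schubert}, and
$$\End_\g(P)=\End_{H^\bullet(\mathcal P)}H^\bullet(K).$$
This algebra contains the image of $\E(K)$. A central element therefore commutes with $\E(K)$, so it is the multiplication by a cohomology class of the support of $K$. Such a class extends to $\mathcal P$, and hence comes from $Z$. $\square$

\end{document}
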